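\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Fl}{\mathsf{Flag}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\hB}{\widehat{B}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\hU}{\widehat{U}}
\newcommand{\hP}{\widehat{P}}
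\newcommand{\hF}{\widehat{\mathcal{B}}}
\newcommand{\hPhi}{\widehat{\Phi}}
\newcommand{\hg}{\widehat{\mathfrak{g}}}
\newcommand{\hb}{\widehat{\mathfrak{b}}}
\newcommand{\hn}{\widehat{\mathfrak{n}}}
\newcommand{\hp}{\widehat{\mathfrak{p}}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fu}{\mathfrak{u}}

\begin{document}

\title[Schubert varieties and adjoint Hessenberg varieties]{Most Schubert Varieties are Not Isomorphic to Adjoint Hessenberg Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Escobar, Precup and Shareshian asked whether every Schubert variety is isomorphic to an adjoint Hessenberg variety for some reductive group. We show that the answer is no, by giving pattern avoidance criteria that hold for abstract isomorphisms. It follows that in every classical type the proportion of Schubert varieties admitting such an isomorphism tends to zero as the rank grows. We also settle their test case: $X_{[653421]}$ is not isomorphic to any adjoint Hessenberg variety.
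\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G$ be a connected reductive complex algebraic group with Borel subgroup $B$ and Weyl group $W$. The flag variety $\B=G/B$ contains two much studied families of subvarieties. One consists of the Schubert varieties $X_w=\overline{B\dot wB/B}$, $w\in W$. The other goes back to De Mari, Procesi and Shayman \cite{DPS}.

\begin{definition}
A \textbf{Hessenberg space} is a $B$-stable subspace $H$ of the Lie algebra $\mathfrak g$ of $G$. For $x\in\mathfrak g$, the associated \textbf{adjoint Hessenberg variety} is
\[
\B(x,H)=\{gB\in\B : g^{-1}\cdot x\in H\},
\]
with its reduced structure.
\end{definition}

We do not require $H$ to contain the Lie algebra of $B$.

Tymoczko asked whether every Schubert variety is a Hessenberg variety. Escobar, Precup and Shareshian \cite{EPS} showed that this is so if the adjoint representation may be replaced by an arbitrary one. For the adjoint representation they obtained negative results of two kinds.

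The first kind concerns equality. If a type A Schubert variety $X_w$ equals some $\B(x,H)$, then $w$ avoids the pattern $[4231]$, and a similar statement holds in type C \cite[Theorems 1.8 and 1.12]{EPS}. The second kind concerns isomorphism. For $3\le i\le n-3$, the Schubert divisor $X_{s_iw_0}\subset GL_n/B$ is not isomorphic to an adjoint Hessenberg variety in the same flag variety \cite[Theorem 1.9]{EPS}. The same authors later extended this to $2\le i\le n-2$ \cite[Corollary 7]{EPS2}.

All of these results keep the flag variety fixed. The following two questions, in which it may vary, were left open \cite[Questions 1.5 and 1.11]{EPS}.

\begin{question}[\bf the general isomorphism problem]\label{q.general}
Is every Schubert variety isomorphic to an adjoint Hessenberg variety for some reductive group $\hG$?
\end{question}

\begin{question}\label{q.653421}
Is $X_{[653421]}$ isomorphic to an adjoint Hessenberg variety for some reductive group $\hG$?
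\end{question}

We answer both questions in the negative. Our main result is a pattern avoidance criterion for abstract isomorphisms.

\begin{theorem}[See Corollary~\ref{cor.pattern} below]\label{pattern.intro}
Let $w\in S_n$, and suppose that $X_w$ is isomorphic to an adjoint Hessenberg variety for a reductive group $\hG$.
\begin{enumerate}
\item The permutation $w$ avoids $[10,9,8,7,5,6,4,3,2,1]$.
\item If $\hG$ has no simple factor of type E, then $w$ avoids $[653421]$.
\item If all simple factors of $\hG$ have type A, then $w$ avoids $[4231]$, $[35142]$, $[42513]$ and $[351624]$.
\end{enumerate}
\end{theorem}

Part (3) contains all of the negative type A results quoted above. The theorem has a version for Schubert varieties of any Lie type, and in that version the hypotheses on $\hG$ in (2) and (3) cannot be dropped (Example~\ref{ex.sharp}). This version determines the order of growth of the number of Schubert varieties in question.

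\begin{theorem}[See Corollary~\ref{cor.count} below]\label{count.intro}
There is a constant $C$ with the following property. If $G$ is simple of rank $n$, then the number of $w\in W$ for which $X_w$ is isomorphic to an adjoint Hessenberg variety for some reductive group lies between $2^n$ and $C^n$.
\end{theorem}

Since $|W|\ge (n+1)!$, Question~\ref{q.general} fails for almost all Schubert varieties in each classical type.

Theorem~\ref{pattern.intro}(2) reduces Question~\ref{q.653421} to groups of type E. A separate argument disposes of these.

\begin{theorem}[See Theorem~\ref{thm.divisor} below]\label{divisor.intro}
If $3\le i\le n-3$, then $X_{s_iw_0}\subset GL_n/B$ is not isomorphic to an adjoint Hessenberg variety for any reductive group. In particular, this holds for $X_{[653421]}$.
\end{theorem}

For Schubert varieties of type A, one would like the conclusion of Theorem~\ref{pattern.intro}(3) to hold for every $\hG$. We have neither proved nor disproved this. The smallest undecided case is $X_{[4231]}$ with $\hG$ not of type A.

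The idea behind Theorem~\ref{pattern.intro} is as follows. An embedding of $X_w$ in the flag variety of $\hG$ pulls back each root of $\hG$ to a weight of $G$. When the image is a Hessenberg variety of classical type, we show that these weights are small, however large $\hG$ may be. If $w$ contains a forbidden pattern, Bott's theorem then allows us to extend a map into the Hessenberg variety from a subvariety of $X_w$ to a larger variety, and this is impossible for homological reasons.

Section~\ref{sec.prelim} collects notation and known facts. Section~\ref{sec.morphisms} contains the lemmas that hold for all $\hG$, and Section~\ref{sec.classical} bounds the weights for classical $\hG$. Theorems~\ref{pattern.intro} and~\ref{count.intro} are proved in Section~\ref{sec.pattern}, and Theorem~\ref{divisor.intro} in Section~\ref{sec.divisor}.

\section{Notation and Preliminary Results}\label{sec.prelim}

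For the standard facts used below, see \cite{BB} on the Bruhat order, \cite{BGG,Brion,BK} on Schubert varieties, and \cite{Carter,CM} on nilpotent orbits.

\subsection{Schubert varieties}
We write $\alpha_i$, $s_i$ and $\omega_i$ for the simple roots, simple reflections and fundamental weights, and set $C_i=X_{s_i}$. We identify $H_2(\B,\Z)$ with the coroot lattice by $[C_i]=\alpha_i^\vee$. For a weight $\lambda$, the line bundle $\cO(\lambda)$ has degree $\langle\lambda,\alpha_i^\vee\rangle$ on $C_i$. The ring $H^*(\B,\C)$ is the coinvariant algebra of $W$, so it is generated by $H^2$.

The classes $[X_u]$ form a basis of $H_*(\B)$. The homology of a union of Schubert varieties is spanned by the classes of the Schubert varieties it contains. The \textbf{support} of $w$ is $\{i: s_i\le w\}$. The class of any curve in $X_w$ is a nonzero, nonnegative integer combination of the $[C_i]$ with $i$ in the support, and a line bundle on $X_w$ is determined by its degrees on these $C_i$. Scheme-theoretic intersections of Schubert varieties are reduced.

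For a set $J$ of nodes of the Dynkin diagram, let $P_J$ and $W_J$ be the parabolic subgroups, and let $W^J$ be the set of shortest representatives of $W/W_J$. Each $w$ factors uniquely as $w^Jv$ with $w^J\in W^J$ and $v\in W_J$. We call $v$ the \textbf{$J$-component} of $w$. For $y\in W_J$, we have $w^Jy\le w$ if and only if $y\le v$.

We call $J$ a \textbf{path} if it has type $A_{m-1}$ for some $m$. We then identify $W_J$ with $S_m$, and $P_J/B$ with the variety $\Fl(m)$ of full flags in $\C^m$. A path is \textbf{thick} for $w$ if $s_is_j\le w$ for all distinct $i,j\in J$.

\subsection{Type A: Bott's theorem and essential pairs}
We write $E_\bullet$ for a point of $\Fl(n)$ and $F_\bullet$ for the standard flag. Weights are elements of $\Z^n/\Z(1,\dots,1)$, and $\cO(-\epsilon_a)=E_a/E_{a-1}$. Set $\rho=(n-1,\dots,1,0)$.

\begin{theorem}[Bott]
The group $H^d(\Fl(n),\cO(\lambda))$ is nonzero if and only if $\lambda+\rho$ has distinct entries, exactly $d$ pairs of which are in increasing order. In that case it is an irreducible $SL_n$-module, and it is trivial exactly when the entries are consecutive integers in some order.
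\end{theorem}

For $v\in S_n$, let $r_{p,q}(v)=|\{a\le p: v(a)\le q\}|$. We call $(p,q)$ an \textbf{essential pair} of $v$ if
\[
v(p)\le q<v(p+1)\quad\text{and}\quad v^{-1}(q)\le p<v^{-1}(q+1).
\]
Its \textbf{type} is $(p-r,q-r)$, where $r=r_{p,q}(v)$. By \cite{Fulton}, $X_v$ is defined by the conditions $\dim(E_p\cap F_q)\ge r_{p,q}(v)$ for the essential pairs. If the type has a zero entry, the condition reads $E_p\subseteq F_q$ or $F_q\subseteq E_p$.

\begin{theorem}[Gasharov--Reiner \cite{GR}]\label{thm.GR}
The variety $X_v$ can be defined by conditions of the forms $E_p\subseteq F_q$ and $F_q\subseteq E_p$ if and only if $v$ avoids $[4231]$, $[35142]$, $[42513]$ and $[351624]$.
\end{theorem}

We use the tableau criterion in the following form \cite[Theorem 2.6.3]{BB}: $z\le v$ if and only if, for every descent $p$ of $z$, the sorted list of $z(1),\dots,z(p)$ is entrywise at most the sorted list of $v(1),\dots,v(p)$.

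\subsection{The second group}
Objects attached to $\hG$ carry hats. Thus we have $\hT\subset\hB$, the flag variety $\hF$, the root system $\hPhi$, and the Lie algebras $\hn\subset\hb\subset\hg$, where $\hn=[\hb,\hb]$. The center of $\hG$ acts trivially on $\hF$ and $\hg$, and we take all principal bundles modulo this center.

Let $g$ be a morphism from a Schubert variety to $\hF$, and let $\gamma$ be a weight of $\hg$. We define $g^*\gamma$ by $g^*\cO(\gamma)=\cO(g^*\gamma)$. Equivalently, $\langle g^*\gamma,\alpha_i^\vee\rangle=\langle\gamma,g_*[C_i]\rangle$.

\section{Morphisms from Schubert varieties to Hessenberg varieties}\label{sec.morphisms}

\subsection{Arbitrary morphisms}
The first lemma uses the vanishing of the invariant quadratic form in the cohomology of a flag variety. This is a familiar source of rigidity; see for example \cite{WW}.

\begin{lemma}\label{lem.quadratic}
Let $g:X_w\to\hF$ be a morphism, and set $\mu_i=g_*[C_i]$ for $i$ in the support of $w$. Fix an inner product invariant under the Weyl group of $\hG$.
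\begin{enumerate}
\item For $i\ne j$ we have $(\mu_i,\mu_j)\le0$, with equality if $i$ and $j$ are not adjacent.
\item If the path $J$ is thick for $w$, there is $c\ge0$ with $(\mu_i,\mu_j)=c\langle\alpha_i,\alpha_j^\vee\rangle$ for all $i,j\in J$. So the $\mu_i$ with $i\in J$ are all zero or linearly independent.
\end{enumerate}
\end{lemma}

\begin{proof}
The quadratic form $Q(h)=(g_*h,g_*h)$ represents zero in $H^4(X_w)$. If $s_js_i\le w$, its integral over $X_{s_js_i}$ is given by divided differences \cite{BGG}:
\[
0=\partial_j\partial_iQ=2(\mu_i,\mu_j)-\langle\alpha_i,\alpha_j^\vee\rangle(\mu_i,\mu_i).
\]
At least one of $s_is_j$ and $s_js_i$ lies below $w$, which gives (1). In (2) both do, so adjacent $\mu_i$ have the same length, and the formula follows.
\end{proof}

For a principal $\hB$-bundle $\cP$ and a $\hB$-module $M$, we write $M_\cP$ for the associated vector bundle.

\begin{lemma}\label{lem.extend}
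Let $Z_0\subset Z_1\subseteq\Fl(m)$ be Schubert varieties containing every $C_i$, and let $\cI$ be the ideal sheaf of $Z_0$ in $Z_1$. Let $g:Z_0\to\hF(x,H)$ be a morphism, and let $\cP_0$ be the pullback of the bundle $\hG\to\hF$.
\begin{enumerate}
\item If $H^2(\cI(g^*\gamma))=0$ for all $\gamma\in\hPhi$, then $\cP_0$ extends to a $\hB$-bundle $\cP$ on $Z_1$.
\item If in addition $H^0(Z_1,\hg_\cP)\to H^0(Z_0,\hg_\cP)=\hg$ is bijective, then $g$ extends to a morphism $Z_1\to\hF$ that induces $\cP$.
\item If $\cI(g^*\gamma)$ has no cohomology for all $\gamma\in\hPhi\cup\{0\}$, then $g$ extends to a morphism $Z_1\to\hF(x,H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Line bundles on $Z_0$ extend to $Z_1$, so the $\hT$-bundle induced by $\cP_0$ extends. Trivialize the extension on an affine open cover of $Z_1$. Over $Z_0$ these trivializations lift to $\cP_0$, since torsors under unipotent groups on affine varieties are trivial. Thus $\cP_0$ is given by a \v Cech cocycle whose image in $\hT$ extends to $Z_1$.

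Filter the unipotent radical by normal subgroups $\hU_0\supset\hU_1\supset\cdots$ of $\hB$, with each $\hU_t/\hU_{t+1}$ a root group, say for $\beta_t$. Suppose that the cocycle has been extended modulo $\hU_t$. Lift its entries to $\hB/\hU_{t+1}$ so that they take the given values on $Z_0$. The failure of the cocycle condition is a $2$-cocycle with values in $\cI(-g^*\beta_t)$. This is a coboundary, so the lifts can be corrected without changing them on $Z_0$. Induction gives $\cP$.

(2) The trivialization of $\hg_\cP$ on $Z_0$ extends uniquely to a map $\hg\otimes\cO_{Z_1}\to\hg_\cP$. Its determinant is a nonzero section of a trivial line bundle, so the map is an isomorphism. By uniqueness of extensions, it preserves brackets and is the identity on the center of $\hg$. As $Z_1$ is connected, it is locally given by inner automorphisms. So it trivializes the induced $\hG$-bundle, and the reduction $\cP$ defines the required morphism.

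(3) The bundles $\hg_\cP$ and $H_\cP$ are filtered by line bundles $\cO(g^*\gamma)$ with $\gamma\in\hPhi\cup\{0\}$. Hence their sections extend uniquely from $Z_0$ to $Z_1$, and (2) applies. The section $x$ of $H_\cP$ on $Z_0$ extends to $Z_1$. Viewed in $\hg_\cP$, the extension is the constant section $x$. So $Z_1$ maps into $\hF(x,H)$.
\end{proof}

\subsection{Isomorphisms}
From now on we work in the following setting.

\begin{assumption}\label{assump}
We are given an isomorphism $f:X_w\to Y=\hF(x,H)$. We identify $X_w$ with $Y$ and set $\mu_i=f_*[C_i]$.
\end{assumption}

Conjugating $x$ translates $Y$, and we do so freely. The centralizer of $x$ acts on $Y$, and in particular so does $\exp(\C x)$. The next two lemmas treat the cases in which this last action is nontrivial and trivial.

Let $\Sigma$ be the set of simple roots $\alpha$ of $\hG$ with $\hg_{-\alpha}\subseteq H$. Let $\hP$ be the corresponding parabolic subgroup, and let $\pi:Y\to\hG/\hP$ be the projection.

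\begin{lemma}\label{lem.parabolic}
For each $\alpha\in\Sigma$, the coroot $\alpha^\vee$ is one of the $\mu_j$. Moreover, suppose that some orbit of $\exp(\C x)$ is not contracted by the map $X_w\to G/P$, where $P$ is the maximal parabolic subgroup omitting the node $i$. Then $\pi$ contracts $C_i$, and $\mu_i=\alpha^\vee$ for some $\alpha\in\Sigma$.
\end{lemma}

\begin{proof}
By the Borel fixed point theorem, there is $g\hB\in Y$ with $g^{-1}\cdot x\in H\cap\hb$. Let $\alpha\in\Sigma$, and let $\hP_\alpha$ be the minimal parabolic subgroup. Since $[\hg_{-\alpha},\hp_\alpha]=[\hg_{-\alpha},\hb]\subseteq H$, the space $H\cap\hp_\alpha$ is $\hP_\alpha$-stable. So $Y$ contains the curve $g\hP_\alpha/\hB$, whose class is $\alpha^\vee$. This class is a nonnegative integer combination of the $\mu_j$, and each $\mu_j$ is a nonzero sum of simple coroots. Hence $\alpha^\vee=\mu_j$ for some $j$.

The $\hB$-stable lines in $\hg/\hp$ are the images of the $\hg_{-\alpha}$ with $\alpha\notin\Sigma$ simple. It follows that $H\subseteq\hp$, so $\pi$ is constant on the orbits of $\exp(\C x)$. Under the hypothesis, some fiber of $\pi$ therefore contains a curve on which $\cO(\omega_i)$ has positive degree. The class of this curve involves $[C_i]$, so $\pi$ contracts $C_i$.

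Thus $\mu_i$ is a nonzero, nonnegative combination of the $\alpha^\vee$ with $\alpha\in\Sigma$. One of them satisfies $(\alpha^\vee,\mu_i)>0$. Writing $\alpha^\vee=\mu_j$, we get $j=i$ from Lemma~\ref{lem.quadratic}(1).
\end{proof}

\begin{lemma}\label{lem.nilpotent}
Let $Z\subseteq X_w$ be a translate of $X_u$, where the support of $u$ is a path that is thick for $u$. Suppose that $\exp(\C x)$ fixes $Z$ pointwise. Then, after translating $Y$, there is a simple factor $M$ of a Levi subgroup of $\hG$ such that
\[
Z\subseteq\B_M(x',H')\subseteq Y.
\]
Here $\B_M=M\hB/\hB$, the element $x'\in\fm$ is nilpotent, and $H'\subseteq\fm\cap\hn$ is a Hessenberg space for $M$.
\end{lemma}

\begin{proof}
We may assume that $Z$ contains the base point of $\hF$, and that in the Jordan decomposition $x=x_s+x_n$ the element $x_s$ lies in the Lie algebra of $\hT$. As $H$ is $\hT$-stable, $x_s\in H$. Let $L$ be the centralizer of $x_s$. Being connected and fixed by $x_s$, the variety $Z$ lies in $\B_L$.

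For $g\in L$, the element $g^{-1}\cdot x=x_s+g^{-1}\cdot x_n$ lies in $H\cap\hb$ exactly when $g^{-1}\cdot x_n\in H\cap\hn\cap\mathfrak l$. Hence
\[
Z\subseteq\B_L(x_n,H\cap\hn\cap\mathfrak l)\subseteq Y.
\]
The middle variety is a product over the simple factors of $L$. A translate of $C_i$ in $Z$ projects nontrivially to only one factor, because $[C_i]$ is not a sum of two curve classes in $X_w$. By Lemma~\ref{lem.quadratic}(2), applied to each projection, this factor does not depend on $i$. The remaining projections of $Z$ are constant.
\end{proof}

\section{Adjoint Hessenberg varieties of classical type}\label{sec.classical}

We keep Assumption~\ref{assump}. This section is devoted to the following bound, in which the rank of $\hG$ plays no role.

\begin{proposition}\label{prop.classical}
Let $J$ be a path of type $A_{m-1}$ with $P_J/B\subseteq X_w$. Let $V$ be the natural module of a classical simple factor of $\hg$. Let $\Lambda$ be the set of restrictions to $P_J/B=\Fl(m)$ of the $f^*\chi$, where $\chi$ is a weight of $V$.
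\begin{enumerate}
\item If $m=3$ and the factor is $\fsl(V)$, then $\Lambda$ or $-\Lambda$ is contained in $\{0,\epsilon_1,\epsilon_2,\epsilon_3\}$.
\item If $m=5$, then $\Lambda\subseteq\{0,\pm\epsilon_1,\dots,\pm\epsilon_5\}$.
\end{enumerate}
\end{proposition}

The proof rests on the fact that the matrices preserving Hessenberg conditions can be squared or cubed. To turn this into an identity in cohomology, we use the idea of Carrell and Lieberman \cite{CL} that Chern classes can be read from the zero scheme of a vector field. Recall that an endomorphism is \textbf{regular} if all of its eigenspaces are one-dimensional.

\begin{lemma}\label{lem.power}
Let $(m,d)$ be $(3,2)$ or $(5,3)$. Let $\cF\cong\Fl(m)$ be a closed subvariety of the variety of full flags $V_\bullet$ in a vector space $U$, and write $(V_j/V_{j-1})|_\cF=\cO(-\lambda^j)$. Let $\nu\in\mathfrak{gl}(U)$. Suppose that the vector fields of $\nu$ and $\nu^d$ are tangent to $\cF$, and that the first is given on $\cF$ by a regular element $\bar\nu\in\fsl_m$. Then each $\lambda^j$ is $0$ or of the form $\pm\epsilon_a$. If $m=3$, only one sign occurs.
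\end{lemma}

\begin{proof}
\textbf{Step 1: an identity in cohomology.} The vector field of $\nu^d$ on $\cF$ commutes with $\bar\nu$. So it is given by $h(\bar\nu)$ for a polynomial $h$ of degree less than $m$.

Let $\chi(t)$ be the characteristic polynomial of $\bar\nu$. Let $R$ be the quotient of $\C[y_1,\dots,y_m]$ by the coefficients of $\prod_a(t-y_a)-\chi(t)$. For the filtration by degree, the associated graded ring of $R$ is the coinvariant algebra $H^*(\Fl(m))$. Since $\bar\nu$ is regular, $R^m\cong R[t]/(\chi)$ with $\bar\nu$ acting as $t$. The ideals $E_a=(\prod_{b>a}(t-y_b))$ form a $\bar\nu$-stable flag, and $\bar\nu$ acts on $E_a/E_{a-1}$ by $y_a$. This flag is an $R$-point of $\cF$ at which both vector fields vanish.

Fix $j$ and write $\lambda^j=(\lambda_1,\dots,\lambda_m)$. Two lifts of a vector field on $\cF$ to a line bundle differ by a constant. So at our $R$-point, $\nu$ and $\nu^d$ act on $V_j/V_{j-1}$ by $\sum\lambda_ay_a+e$ and $\sum\lambda_ah(y_a)+e'$, for some $e,e'\in\C$. Therefore
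\[
\Bigl(\sum_a\lambda_ay_a+e\Bigr)^d=\sum_a\lambda_ah(y_a)+e'\quad\text{in }R.
\]
For $1\le k<m$, the map $\lambda\mapsto\sum\lambda_ay_a^k\in H^*(\Fl(m))$ is $S_m$-equivariant and nonzero, hence injective on weights. Since some $\lambda^j$ is nonzero, comparing leading terms gives $\deg h\le d$. If $\kappa$ is the coefficient of $t^d$ in $h$, then for every $j$,
\begin{equation}\label{eq.power}
\Bigl(\sum_a\lambda_ay_a\Bigr)^d=\kappa\sum_a\lambda_ay_a^d\quad\text{in }H^*(\Fl(m)).
\end{equation}

\textbf{Step 2: solving \eqref{eq.power}.} Let $m=3$ and $\lambda=(a,0,-b)$. The classes $y_1^2$ and $y_3^2$ are independent, and $y_1y_3=-y_1^2-y_3^2$. So \eqref{eq.power} says that
\[
a(a+2b-\kappa)=b(2a+b+\kappa)=0.
\]
The solutions are $\lambda=0,\kappa\epsilon_1,\kappa\epsilon_2,\kappa\epsilon_3$.

Let $m=5$. For three distinct indices, the product of the three operators $\partial/\partial y_a-\partial/\partial y_b$ kills every cubic that vanishes in $H^*(\Fl(5))$, and it kills each $y_a^3$. Applying it to \eqref{eq.power}, we see that the entries of $\lambda$ take at most two values. So $\lambda$ is a multiple of some $\epsilon_a$ or of some $\epsilon_a+\epsilon_b$ with $a\ne b$. The classes $y_a^3,y_a^2y_b,y_ay_b^2,y_b^3$ are independent, which excludes nonzero multiples of $\epsilon_a+\epsilon_b$. If $\lambda=c\epsilon_a\ne0$, then $c^2=\kappa$.

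In both cases there is a positive integer $c$ such that each $\lambda^j$ is $0$ or $\pm c\epsilon_a$. Only one sign occurs if $m=3$.

\textbf{Step 3: $c=1$.} The $\lambda^j$ sum to zero and are not all zero. So there is a first index $j$ for which $\lambda^j$ is not dominant. The bundle $V_{j-1}$ is filtered by copies of $\cO$, $\cO(-c\epsilon_1)$ and $\cO(c\epsilon_m)$. These line bundles and their duals have no $H^1$. Hence $V_{j-1}=\cO^r\oplus\mathcal N$, where $\mathcal N$ is filtered by the two nontrivial ones. Dividing $U$ by the constant subspace $\C^r$ gives an exact sequence
\[
0\to\mathcal N\to U'\otimes\cO\to U/V_{j-1}\to0 .
\]
Since $H^0(\cO(\lambda^j))=0$, the inclusion $V_j/V_{j-1}\to U/V_{j-1}$ yields a nonzero class in $H^1(\mathcal N(\lambda^j))$. Applying the diagram automorphism if necessary, we conclude that $H^1(\cO(\lambda^j-c\epsilon_1))\ne0$.

By Bott's theorem, $\rho+\lambda^j-c\epsilon_1$ has distinct entries with exactly one increasing pair. In particular, its first entry exceeds its third. If $c\ge2$, this forces $\lambda^j\in\{c\epsilon_1,-c\epsilon_3\}$. As $\lambda^j$ is not dominant, we get $m=5$ and $\lambda^j=-c\epsilon_3$. But $(4-c,3,2-c,1,0)$ has at least two increasing pairs. So $c=1$.
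\end{proof}

The next lemma will supply $\nu$ in types B, C and D.

\begin{lemma}\label{lem.linear}
Let $U$ carry a nondegenerate symmetric or alternating form, and let $y$ be a nilpotent skew-adjoint operator on $U$. Let $K_1\subseteq\dots\subseteq K_t$ be subspaces of $\ker y$. Then there is a skew-adjoint operator $\nu$ that commutes with $y$, preserves each $K_i$, and is regular on $K_1$.
\end{lemma}

\begin{proof}
An $\fsl_2$-triple gives an orthogonal decomposition $U=\bigoplus_dM_d\otimes\C^d$. Here $y$ acts on $\C^d$ as one Jordan block, and $M_d$ has a nondegenerate symmetric or alternating form. Identify $\ker y$ with $\bigoplus M_d$, and let $\mathfrak a_d$ be the Lie algebra of isometries of $M_d$. We claim that every element of
\[
\mathfrak s=\bigoplus_d\mathfrak a_d\oplus\fu,\qquad \fu=\bigoplus_{d<e}\operatorname{Hom}(M_d,M_e),
\]
extends to a skew-adjoint operator commuting with $y$. This is clear for $\mathfrak a_d$. A map $M_d\to M_e$ extends to a map $\varphi:M_d\otimes\C^d\to M_e\otimes\C^e$ commuting with $y$. Its adjoint $\varphi^*$ kills $M_e$, since $M_e\subseteq\operatorname{im}y^{e-1}$ and $d<e$. So $\varphi-\varphi^*$ is the required extension.

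It remains to find $\nu$ in $\mathfrak s$. By the Bruhat decomposition, after conjugating by $\exp\fu$ we may assume that $K_i=\bigoplus_d(K_i\cap M_d)$ for all $i$. A nondegenerate symmetric or alternating matrix is congruent to a monomial matrix by a triangular change of basis. So each $M_d$ has a basis in which every $K_i\cap M_d$ is a coordinate subspace, and which consists of mutually orthogonal hyperbolic pairs and nonisotropic vectors. Two nonisotropic basis vectors in $K_1\cap M_d$ can be replaced by a hyperbolic pair. We may thus assume that $K_1\cap M_d$ contains at most one nonisotropic basis vector.

List the nonisotropic basis vectors in $K_1$ as $e_1,\dots,e_r$, in order of increasing $d$. Let $\nu$ send $e_a$ to $e_{a+1}$ for $a<r$, and kill the other nonisotropic basis vectors. Let it act on each hyperbolic pair by $\operatorname{diag}(\tau,-\tau)$, with the scalars $\tau$ generic. This $\nu$ has the required properties.
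\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.classical}]
Call a fiber of $G/B\to G/P_J$ a \textbf{$J$-fiber}. The set $\Lambda$ may be computed on any $J$-fiber contained in $X_w$. Suppose that a connected commutative linear algebraic group acts on a closed subvariety of $X_w$ containing a $J$-fiber. The group acts trivially on homology, so it permutes the $J$-fibers in that subvariety. These form a closed subset of $G/P_J$, so the Borel fixed point theorem provides a stable one. We use this three times.

First choose a $J$-fiber $\cF\subseteq Y$ stable under $\exp(\C x)$. Suppose that the action on $\cF$ is nontrivial. It is then nontrivial on each Grassmannian of $\C^m$. By Lemma~\ref{lem.parabolic}, the $\mu_i$ with $i\in J$ are simple coroots. By Lemma~\ref{lem.quadratic}, they form a subdiagram of type $A_{m-1}$. Both assertions are then immediate from the classical Dynkin diagrams.

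Suppose now that the action is trivial, and let $M$ be as in Lemma~\ref{lem.nilpotent}. If $M$ does not lie in the given factor, then $\Lambda=\{0\}$. Otherwise $M$ is classical of rank at least $m-1$. As an $M$-module, $V$ is then a sum of trivial modules, the natural module, and possibly its dual. The dual does not occur in case (1). We may therefore replace $\hG$ by $M$. Changing notation, we have
\[
\cF\subseteq Y'=\hF(x,H)\subseteq X_w,
\]
with $\hg$ simple and classical, $x$ nilpotent and $H\subseteq\hn$.

\textbf{Case 1: type A.} Decompose $V$ into Jordan blocks for $x$. The torus that scales the blocks acts on $Y'$, and we choose $\cF\subseteq Y'$ stable under it. Let $\nu$ act on the blocks by distinct scalars. Only finitely many flags are stable under both $x$ and $\nu$. So $\nu$ has finitely many zeros on $\cF$, and $\bar\nu$ is regular. As $\nu^2$ and $\nu^3$ lie in the Lie algebra of the torus, Lemma~\ref{lem.power} applies.

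\textbf{Case 2: types B, C, D.} Here $m=5$. Let $N=\dim V$. A point of $\hF$ is a flag $V_\bullet$ with $V_j^\perp=V_{N-j}$. In type D, we count both maximal isotropic subspaces containing $V_{N/2-1}$ as members of the flag.

We claim that $Y'$ is defined by conditions of the form
\begin{equation}\label{eq.conditions}
\langle xV',V''\rangle=0,
\end{equation}
for certain pairs of members $V',V''$. Let $\{v_\chi\}$ be a weight basis of $V$. An element $y\in\hg$ lies in $H$ if and only if $\langle yv_\chi,v_\psi\rangle=0$ whenever $-\chi-\psi$ is a weight of $\hg$ but not of $H$. The weights of $H$ form an upper order ideal of positive roots. So for such a pair, $y\in H$ also satisfies $\langle yv_{\chi'},v_{\psi'}\rangle=0$ for all $\chi'\succeq\chi$ and $\psi'\succeq\psi$. The span of the $v_{\chi'}$ with $\chi'\succeq\chi$ is a member of the standard flag, and the claim follows.

Let $p\ge0$ be maximal such that $V_1,\dots,V_p$ are constant on $\cF$. Let $Y''\subseteq Y'$ be the set of flags with these first $p$ members. Set $U=V_p^\perp/V_p$, and let $y$ be the operator on $U$ induced by $x$. We regard $Y''$ as a variety of flags in $U$. Call a member \emph{inner} if it lies strictly between $V_p$ and $V_p^\perp$. The other members are constant on $Y''$, and every inner member contains $V_{p+1}$.

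Consider a condition \eqref{eq.conditions} with $V'$ inner.
\begin{itemize}
\item If $V''$ is inner, the condition depends only on $y$ and the flag in $U$.
\item If $V''\subseteq V_p$, the condition always holds.
\item If $V''\supseteq V_p^\perp$, then $(V'')^\perp=V_b$ for some $b\le p$. The condition says that $V'/V_p$ lies in the fixed subspace $(x^{-1}V_b\cap V_p^\perp)/V_p$ of $\ker y$.
\end{itemize}
The fixed subspaces arising in the last item, together with $\ker y$, form a chain $K_1\subseteq\dots\subseteq K_t$. We have $V_{p+1}/V_p\subseteq K_1$ on $Y''$. Moreover, any connected group of isometries of $U$ that commutes with $y$ and preserves the chain acts on $Y''$.

Take $\nu$ from Lemma~\ref{lem.linear}. Then $\nu^3$ is also skew-adjoint, commutes with $y$ and preserves the chain. So we may choose $\cF\subseteq Y''$ stable under $\exp(\C\nu+\C\nu^3)$. The map $\cF\to\PP(K_1)$ given by $V_{p+1}/V_p$ is still nonconstant, since its degrees are unchanged. It factors through a finite map from a partial flag variety of $\C^m$ of positive dimension. As $\nu$ has finitely many zeros on $\PP(K_1)$, the element $\bar\nu$ has finitely many zeros on that partial flag variety.

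An endomorphism of $\C^m$ that is not regular has infinitely many invariant subspaces of each dimension $1,\dots,m-1$, and each extends to an invariant flag. So $\bar\nu$ is regular, and Lemma~\ref{lem.power} completes the proof.
\end{proof}

\section{The general isomorphism question and pattern avoidance}\label{sec.pattern}

Theorems~\ref{pattern.intro} and~\ref{count.intro} will follow from the next result, in which $G$ is arbitrary.

\begin{theorem}\label{thm.main}
Suppose that $X_w\subseteq G/B$ is isomorphic to an adjoint Hessenberg variety for $\hG$. Let $I$ be a path, and suppose that the $I$-component $v$ of $w$ has an essential pair of type $(k,l)$.
\begin{enumerate}
\item If $k,l\ge1$, then $\hG$ has a simple factor that is not of type A.
\item If $k,l\ge2$, then $\hG$ has a simple factor of type $E_s$ with $s\ge k+l+1$.
\end{enumerate}
\end{theorem}

We begin by locating a convenient permutation below $v$.

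\begin{lemma}\label{lem.z}
Let $(p,q)$ be an essential pair of $v\in S_n$ of type $(k,l)$ with $k,l\ge1$, and let $r=r_{p,q}(v)$. Set
\[
z=[1,\dots,r-1,\;\; q+2,\dots,q+k+1,\;\; q,\,q+1,\;\; r,\dots,q-1,\;\; q+k+2,\dots,n].
\]
Then $z\le v$ and $zs_p\not\le v$. The path $\{r,\dots,q+k\}$, which has $k+l+1$ nodes, is thick for $z$.
\end{lemma}

\begin{proof}
The definition of an essential pair gives $r\ge1$, $q+k+1\le n$, and
\[
r_{p-1,q+1}(v)=r_{p+1,q-1}(v)=r-1.
\]
The descents of $z$ are $p-1$ and $p+1$, so the tableau criterion gives $z\le v$. Since $z(p)=q$ and $z(p+1)=q+1$, we have $r_{p,q}(zs_p)=r-1$. Hence $zs_p\not\le v$.

For $r\le i<q+k$, one of $z(1),\dots,z(i)$ is at least $i+2$, so $s_{i+1}s_i\le z$. The permutation $z^{-1}$ has the same form as $z$ with $k$ and $l$ exchanged. So $s_is_{i+1}\le z$ as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Suppose that the conclusion of (1) or (2) fails, and set $m=4$ or $m=6$ accordingly. Take $z$ from Lemma~\ref{lem.z}, and let $J\subseteq I$ be the path of $m-1$ nodes centered at $p$. The $J$-components of $z$ and $zs_p$ are
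\[
z_0=[4231],\ z_1=[4321]\quad(m=4),\qquad z_0=[563412],\ z_1=[564312]\quad(m=6).
\]
Let $Z_0\subset Z_1$ be their Schubert varieties in $P_J/B=\Fl(m)$, and let $u=w^Iz^J\in W^J$. Then
\[
X_w\cap\dot uP_J/B=\dot uZ,
\]
where $Z$ is the union of the $X_y$ with $y\in W_J$ and $uy\le w$. By Lemma~\ref{lem.z}, $Z$ contains $Z_0$ but not $Z_1$.

We claim that translation by $\dot u$, viewed as a map $Z_0\to X_w=Y$, satisfies the hypothesis of Lemma~\ref{lem.extend}(3). Granting this, it extends to a morphism $g:Z_1\to X_w$. As $Z_0$ contains $C_i$ for every $i\in J$, the map $g$ and translation by $\dot u$ induce the same map on $H^2(G/B)$, and hence on all of $H^*(G/B)$. Two things follow. First, $g(Z_1)$ is contracted in $G/P_J$, so $g(Z_1)\subseteq\dot uZ$. Second, $g_*[Z_1]=[Z_1]$ in $H_*(G/B)$. So $[Z_1]$ lies in the image of $H_*(Z)$, which contradicts $Z_1\not\subseteq Z$.

It remains to prove the claim. Below, all weights are pulled back by $f$ and restricted to $J$. Note that $z_0\le z\le v\le w$.

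\textbf{Case 1: $m=4$.} Let $\fsl(V)$ be a simple factor of $\hg$. Record each weight of $V$ by its degrees $(d_1,d_2,d_3)$ on the three curves $C_i$. We have $[3214],[1432]\le z_0$, so Proposition~\ref{prop.classical}(1) applies to both pairs of adjacent nodes. Set
\[
A=\{(0,0),(1,0),(-1,1),(0,-1)\}.
\]
After dualizing $V$ if necessary, all pairs $(d_1,d_2)$ lie in $A$. The pairs $(d_2,d_3)$ all lie in $A$ or all lie in $-A$. Summing over the weights of $V$, we have $\sum d_i=0$ for each $i$, and $\sum d_1d_3=0$ by Lemma~\ref{lem.quadratic}(1).

If the pairs $(d_2,d_3)$ lie in $-A$, then $d_1d_3\ge0$ always, with strict inequality when $d_2=1$. So $d_2$ never equals $1$, and the relations $\sum d_i=0$ force all weights to vanish. If they lie in $A$, then $d_1d_3\le0$ always, so $(1,0,-1)$ does not occur. The remaining triples are those of $0,\epsilon_1,\dots,\epsilon_4$.

Thus every root of $\hG$ restricts to a weight $\lambda$ of the form $0$, $\pm\epsilon_a$ or $\epsilon_a-\epsilon_b$. Here $Z_1=\Fl(4)$ and $\cI=\cO(-\omega_2)$. For each such $\lambda$, the vector $\rho-\omega_2+\lambda=(2,1,1,0)+\lambda$ has a repeated entry. Bott's theorem gives the claim.

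\textbf{Case 2: $m=6$.} Every exceptional factor of $\hg$ has rank at most $k+l$, while $J$ lies in a thick path with $k+l+1$ nodes. By Lemma~\ref{lem.quadratic}(2), the roots of these factors restrict to zero.

For a classical factor, Proposition~\ref{prop.classical}(2) applies to the first four and to the last four nodes of $J$, since $[543216],[165432]\le z_0$. So each weight of $V$ is either $\pm\epsilon_a$ with $2\le a\le5$, or a combination of $\epsilon_1$ and $\epsilon_6$. Every element of $\hPhi\cup\{0\}$ therefore restricts to a sum $\lambda'+\lambda''$ of two weights of these kinds.

Let $\sigma_a\in H^0(\cO(\omega_a))$ be the equation of the Schubert divisor $E_a\cap F_{6-a}\ne0$. Then $Z_1$ is the complete intersection $\sigma_1=\sigma_5=0$, and $Z_0$ is cut out in $Z_1$ by $\sigma_3$. The Koszul complex resolves $\cI$ by the line bundles $\cO(-\omega_3-a\omega_1-b\omega_5)$ with $a,b\in\{0,1\}$. By Bott's theorem, it suffices to show that
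\[
(4-a,\,3,\,2,\,2,\,1,\,b)+\lambda'+\lambda''
\]
always has a repeated entry.

Suppose that it does not. One summand, say $\lambda'$, must be $\pm\epsilon_3$ or $\pm\epsilon_4$. After it is added, the four middle entries are $3,3,2,1$ or $3,2,1,1$ in some order. So $\lambda''$ must also change a middle entry, and these become $4,3,2,1$ or $3,2,1,0$. The outer entries are unchanged. In the first case $4-a$ is repeated, and in the second $b$ is repeated. This proves the claim.
\end{proof}

Let $\pi_{k,l}\in S_{k+l+2}$ be obtained from the decreasing permutation by exchanging the entries in positions $k+1$ and $k+2$. Thus $\pi_{1,1}=[4231]$, $\pi_{2,2}=[653421]$ and $\pi_{4,4}=[10,9,8,7,5,6,4,3,2,1]$. Theorem~\ref{pattern.intro} is the case of the next corollary in which $I$ is the whole diagram.

\begin{corollary}\label{cor.pattern}
Suppose that $X_w$ is isomorphic to an adjoint Hessenberg variety for $\hG$, and let $v$ be the $I$-component of $w$ for a path $I$.
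\begin{enumerate}
\item The permutation $v$ avoids $\pi_{k,l}$ whenever $k,l\ge2$ and $k+l\ge8$.
\item If $\hG$ has no simple factor of type E, then $v$ avoids $[653421]$.
\item If all simple factors of $\hG$ have type A, then $v$ avoids $[4231]$, $[35142]$, $[42513]$ and $[351624]$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (3) follows from Theorems~\ref{thm.main}(1) and~\ref{thm.GR}. For the other parts, suppose that $v$ contains $\pi_{k,l}$, with its increasing pair in positions $a<b$. Start from $(p,q)=(a,v(a))$. Increase $p$ whenever $v(p+1)\le q$, and increase $q$ whenever $v^{-1}(q+1)\le p$. Throughout, $p<b$ and $q<v(b)$, and the process ends at an essential pair. The first $k$ and last $l$ entries of the pattern show that its type $(k',l')$ has $k'\ge k$ and $l'\ge l$. Now apply Theorem~\ref{thm.main}(2).
\end{proof}

\begin{corollary}\label{cor.count}
There is a constant $C$ such that, for $G$ simple of rank $n$, the number of $w$ for which $X_w$ is isomorphic to an adjoint Hessenberg variety lies between $2^n$ and $C^n$.
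\end{corollary}

\begin{proof}
Each of the $2^n$ Schubert varieties $P_J/B$ is a flag variety, and hence an adjoint Hessenberg variety. For the upper bound we may assume that $G$ is classical. There is then a path $I$ with $|W^I|\le2^n$. By the Marcus--Tardos theorem \cite{MT}, the number of permutations in $W_I$ avoiding $\pi_{4,4}$ is at most exponential in $n$. The bound follows from Corollary~\ref{cor.pattern}(1).
\end{proof}

When $G=GL_n$ and $\hG$ has type A, the enumeration in \cite{AB} of the permutations in Corollary~\ref{cor.pattern}(3) gives the upper bound $O(5.19^n)$. The bound obtained in \cite{EPS}, for equality only, is $13.5^n$.

\begin{example}\label{ex.sharp}
Let $G$ be simply laced, with diagram consisting of a path $I=\{1,\dots,k+l+1\}$ and a node $0$ attached to $k+1$. Let $\theta$ be the highest root, let $\gamma=\alpha_0+\alpha_{k+1}$, and let $w$ be the longest element with $w^{-1}\theta=\gamma$. By a result of Tymoczko \cite{Tym} (see \cite[Proposition 3.1]{EPS}), $X_w=\B(x,H)$, where $x$ spans $\mathfrak g_\theta$ and $H$ is the $B$-module generated by $\mathfrak g_\gamma$.

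A positive root $\beta$ has $w\beta>0$ exactly when $\langle\gamma,\beta^\vee\rangle>0$. Among the roots supported on $I$, this happens only for $\beta=\alpha_{k+1}$. So the $I$-component of $w$ is $\pi_{k,l}$. We obtain $[4231]$ in type $D_4$, and $\pi_{2,2}$, $\pi_{2,3}$, $\pi_{2,4}$ in types $E_6$, $E_7$, $E_8$. Hence the hypotheses on $\hG$ in Corollary~\ref{cor.pattern}(2) and (3) are needed.
\end{example}

\section{Schubert varieties of codimension one}\label{sec.divisor}

We now prove Theorem~\ref{divisor.intro}, which we restate.

\begin{theorem}\label{thm.divisor}
If $3\le i\le n-3$, then $X=X_{s_iw_0}\subset\Fl(n)$ is not isomorphic to an adjoint Hessenberg variety for any reductive group.
\end{theorem}

The plan is to show that an isomorphism would extend to an equivariant embedding of $\Fl(n)$. We can then deform $X$ together with $x$, and contradict the fact that nilpotent orbits have even dimension.

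\subsection{Reduction to nilpotent elements in type E}
Let $j=n-i$, so that $s_iw_0=\pi_{j-1,i-1}$ and $X=\{E_\bullet:E_j\cap F_i\ne0\}$. The whole diagram is thick for $s_iw_0$. For a nonzero $\sigma$ in
\[
\Omega=H^0(\cO(\omega_j))=\textstyle\bigwedge^j(\C^n)^*,
\]
let $D_\sigma\subset\Fl(n)$ be its divisor. It is reduced and irreducible, being the preimage of a hyperplane section of the Grassmannian. We have $X=D_{\sigma_0}$ with $\sigma_0$ decomposable.

We normalize inner products so that roots have square length $2$. Call a weight of $SL_n$ \textbf{small} if its square length is at most $2$. A small weight is a root or is represented by a vector with entries in $\{0,1\}$.

\begin{lemma}\label{lem.small}
Let $\lambda$ be small. Then $SL_n$ acts trivially on $H^1(\cO(\lambda))$ and on $H^1(\cO(\lambda-\omega_j))$, and $H^2(\cO(\lambda-\omega_j))=0$. Moreover, the vector fields on $D_\sigma$ are exactly the elements of the stabilizer of $[\sigma]\in\PP(\Omega)$ in $\fsl_n$.
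\end{lemma}

\begin{proof}
We use Bott's theorem. The vector $\rho-\omega_j$ is weakly decreasing with entries $n-2,\dots,0$, and only $i-1$ occurs twice.

Let $\lambda$ have entries in $\{0,1\}$. Then $\rho+\lambda$ is weakly decreasing. If $\rho-\omega_j+\lambda$ has distinct entries, they are $0,\dots,n-1$, and only positions $j,j+1$ can form an increasing pair.

Let $\lambda$ be a root. If $\rho+\lambda$ has distinct entries, it is decreasing or a permutation of $\rho$. The vector $\rho-\omega_j+\lambda$ always has a repeated entry. This proves the first assertions.

The last observation also shows that $\mathcal T(-\omega_j)$ has no cohomology, where $\mathcal T$ is the tangent bundle of $\Fl(n)$. So $H^0(D_\sigma,\mathcal T)=\fsl_n$, which gives the statement on vector fields.
\end{proof}

Assume from now on that $f:X\to Y=\hF(x,H)$ is an isomorphism, with the semisimple rank of $\hG$ as small as possible.

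\begin{lemma}\label{lem.reduce}
We may assume that $\hG$ is simple and adjoint of type E, that $x$ is nilpotent, and that $H\subseteq\hn$. A maximal torus $T_x$ of the centralizer of $x$ then acts on $Y$ with finite kernel.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem.small}, $x$ acts on $X$ through some $x_0\in\fsl_n$. Suppose that $x_0\ne0$. For each $a<n$, every line in $\C^n$ is an intersection of subspaces $E_a$ with $E_\bullet\in X$, so $x_0$ moves one of these subspaces. By Lemma~\ref{lem.parabolic}, $\pi$ is constant and the coroots of $\Sigma$ are exactly the $\mu_a$. So the Levi factor $M$ of $\hP$ has type $A_{n-1}$.

Translate so that $Y\subseteq\hP/\hB$ and $x\in H$. Write $\hp=\fm\oplus\fu$ and $x=x_\fm+x_\fu$. For $\alpha\in\Sigma$ we have $\hg_{\pm\alpha}\subseteq H$, and so $[\hg_{\pm\alpha},\fu]\subseteq H$. Thus the derived group of $M$ acts trivially on $\fu/(H\cap\fu)$. It follows that $Y=\B_M(x_\fm,H\cap\fm)$, contrary to Corollary~\ref{cor.pattern}(3).

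Hence $x_0=0$. Lemma~\ref{lem.nilpotent}, with $Z=X$, and Corollary~\ref{cor.pattern}(2) now give the first statement. If a nontrivial subtorus of $T_x$ fixed $Y$ pointwise, then $Y$ would be an adjoint Hessenberg variety for its centralizer. This contradicts minimality.
\end{proof}

\subsection{The map on homology is an isometry}
By Lemma~\ref{lem.quadratic}(2), $f_*$ multiplies inner products by a constant $c$. This is a positive integer, as the coroot lattice of $\hG$ is even.

\begin{proposition}\label{prop.isometry}
We have $c=1$.
\end{proposition}

We need an elementary estimate. For numbers $t_1,\dots,t_n$ with mean $\bar t$, set $Q=\sum(t_a-\bar t)^2$. This does not increase when some of the numbers are discarded. If instead the $t_a$ are points of a lattice, the same formula defines a quadratic form $Q$ on the dual lattice.

\begin{lemma}\label{lem.six}
\begin{enumerate}
\item Six integers with $Q\le3$ include at least four equal pairs.
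\item For six distinct noncollinear points of $\Z^2$, we have $\det Q\ge6$. Moreover, $Q(a,b)>3(a^2+b^2)$ for some $(a,b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $6Q=\sum_{a<b}(t_a-t_b)^2$. So if six integers are not all equal and $Q\le3$, then they take consecutive values, with multiplicities $(m_k)$ given up to reversal by the following table.
\[
\begin{array}{c|ccccc}
(m_k)&(5,1)&(4,2)&(3,3)&(1,4,1)&(1,3,2)\\\hline
6Q&5&8&9&12&17\\
\delta=\sum(m_k^3-m_k)/12&10&11/2&4&5&5/2
\end{array}
\]
This proves (1).

For (2), let $\eta,\eta'$ be a basis of the dual lattice, and let $(m_k)$ be the multiplicities of the values of $\eta$. On each level set of $\eta$, the values of $\eta'$ are distinct integers. Hence $Q(\eta'+\tau\eta)\ge\delta$ for all real $\tau$, and so $\det Q\ge Q(\eta)\delta$. Choose $\eta\neq0$ with $Q(\eta)$ minimal. If $Q(\eta)<17/6$, the table gives $\det Q\ge6$. Otherwise Hermite's inequality gives $\det Q\ge\frac34Q(\eta)^2>6$.

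Finally, suppose that $Q(a,b)\le3(a^2+b^2)$ always. Then both coordinates have $Q\le3$ and $\delta\le3$, so both have multiplicities $(1,3,2)$ up to reversal. The points therefore consist of the middle row, the middle column and one corner of a $3\times3$ grid. But then $Q(1,1)$ or $Q(1,-1)$ equals $22/3>6$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.isometry}]
Suppose that $c\ge2$. Then no curve in $Y$ has a coroot as its class in $\hF$.

Let $L$ be the centralizer of $T_x$, so that $x$ is distinguished in the Levi subalgebra $\mathfrak l$. A root orthogonal to the root system $\Phi_L$ would give a root $SL_2$ centralizing $x$. A closed orbit of this group in $Y$ would be a curve whose class is a coroot. So $\Phi_L$ is not conjugate into $A_5\subset E_6$, $D_6\subset E_7$ or $E_7\subset E_8$.

The cocharacter lattice of $T_x$ has discriminant $\Delta=\det\Phi_L/\det\hPhi$, where $\det$ denotes the determinant of the Cartan matrix. The list of Levi subsystems now shows that $\dim T_x\le2$, with the following possibilities.
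\begin{itemize}
\item If $\dim T_x=1$, then $\Delta\le30$. Either all factors of $\Phi_L$ have type A or $D_5$, or one has type $E_6$ or $D_7$ and $\Delta\le6$.
\item If $\dim T_x=2$, then $\Phi_L$ is one of
\begin{align*}
E_6&:\ A_2+2A_1,\ D_4;\\
E_7&:\ A_2+3A_1,\ 2A_2+A_1,\ A_4+A_1;\\
E_8&:\ D_4+A_2,\ 2A_3,\ A_4+2A_1,\ 2A_2+2A_1.
\end{align*}
Here $\Delta\le20$, except in the last case. There the lattice has an orthogonal basis of vectors of square length $6$.
\end{itemize}

By Lemma~\ref{lem.small}, after composing $f$ with an automorphism of $X$, we may assume that $T_x$ acts on $X$ by diagonal matrices. Let $t_1,\dots,t_n$ be the diagonal characters, defined up to a common shift. They affinely span the character space, by Lemma~\ref{lem.reduce}. Let $Q$ be the quadratic form they define. We claim that every cocharacter $\eta$ of $T_x$ satisfies
\begin{equation}\label{eq.norm}
(\eta,\eta)\ge cQ(\eta)\ge2Q(\eta).
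\end{equation}

We may assume that $f$ preserves base points and that $T_x\subseteq\hT$. Let $\eta_0$ be the diagonal cocharacter of $PGL_n$ induced by $\eta$, and set $d_a=\langle\alpha_a,\eta_0\rangle$. The weights of $\eta$ on a line bundle at the two ends of $C_a$ differ by $d_a$ times its degree. So $\eta-d_a\mu_a$ is Weyl conjugate to $\eta$. If $d_a\ne0$, comparing lengths gives $(\eta,\mu_a)=cd_a$. If $d_a=0$, then $C_a$ lies in the flag variety of the centralizer of $\eta$, and so $(\eta,\mu_a)=0$. Thus $f_*\eta_0$ is the orthogonal projection of $\eta$ to the span of the $\mu_a$. Its square length is $cQ(\eta)$, which proves \eqref{eq.norm}.

Next we compare fixed points, assuming that $T_x\ne1$. The dimension of each component of $\Fl(n)^{T_x}$ is the number $e$ of pairs $a<b$ with $t_a=t_b$. The section $\sigma_0$ is an eigenvector, while the weight of $\det E_j$ is not the same on all components. So $X$ contains one of these components. On the other hand, $Y^{T_x}$ lies in a disjoint union of copies of the Springer fiber of $x$ in $L$.

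\textbf{Case 1: $\Phi_L$ has a factor $E_6$ or $D_7$, and $\dim T_x=1$.} Springer fibers of distinguished elements in these types have dimension at most $3$, so $e\le3$. For a generator $\eta$, Lemma~\ref{lem.six}(1) gives $Q(\eta)>3$. By \eqref{eq.norm}, $\Delta>6$, a contradiction.

\textbf{Case 2: the other cases with $T_x\ne1$.} Distinguished elements are regular in type A, and regular or subregular in types $D_4$ and $D_5$. So the Springer fiber in $L$ is a point or a union of curves whose classes are coroots. Hence $Y^{T_x}$ is finite, and the $t_a$ are distinct.

If $\dim T_x=1$, then $Q(\eta)\ge35/2$ for a generator $\eta$, as $n\ge6$. So $\Delta\ge35$, a contradiction. If $\dim T_x=2$, apply Lemma~\ref{lem.six}(2) to six noncollinear $t_a$. Its first assertion and \eqref{eq.norm} give $\Delta\ge24$, so $\Phi_L=2A_2+2A_1$. Its second assertion then contradicts \eqref{eq.norm}.

\textbf{Case 3: $T_x=1$.} Now $x$ is distinguished, and its Springer fiber has dimension at least $\dim X=\binom n2-1\ge14$. By the tables in \cite[\S13.1]{Carter}, $x$ has type $E_8(a_7)$. Its Springer fiber has dimension $16$, so $n=6$, and its centralizer contains $S_5$.

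This group acts on $X$, and it acts trivially on $H_2(X)$ because $f_*$ is injective. It preserves the locus of points of multiplicity three, which is $\{E_3=F_3\}\cong\Fl(3)\times\Fl(3)$. It acts there through $PGL_3\times PGL_3$. Stabilizers of points of $\hF$ are solvable, so the alternating subgroup acts nontrivially. Hence $S_5$ embeds in $PGL_3$. This is impossible, since a faithful projective representation of $S_5$ has degree at least $4$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.divisor}}
By Proposition~\ref{prop.isometry}, $f^*$ is an orthogonal projection. So $f^*\gamma$ is small for every root $\gamma$ of $\hG$.

\begin{lemma}\label{lem.equivariant}
The map $f$ extends to an embedding $\Fl(n)\to\hF$ that is equivariant for a homomorphism $SL_n\to\hG$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem.small} and~\ref{lem.extend}(1), the $\hB$-bundle on $X$ extends to a bundle $\cP$ on $\Fl(n)$. We show by induction on $t$ that $\cP/\hU_t$ is $SL_n$-equivariant. This holds for the $\hT$-bundle $\cP/\hU_0$.

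The obstruction to lifting $\cP/\hU_t$ to $\hB/\hU_{t+1}$ lies in $H^2(\cO(-f^*\beta_t))$, and the lifts form a torsor under $H^1(\cO(-f^*\beta_t))$. The same holds for equivariant lifts, with the groups replaced by their invariants, because $SL_n$ is reductive. The obstruction vanishes, since a lift exists, and all of $H^1$ is invariant by Lemma~\ref{lem.small}. So every lift is equivariant, which completes the induction.

The homogeneous bundle $\hg_\cP$ is trivial on $X$, and hence on every translate of every $C_a$. Its pullback to a Bott--Samelson resolution of $\Fl(n)$ is therefore trivial, by induction along the tower of $\PP^1$-bundles. So $\hg_\cP$ is trivial.

Lemma~\ref{lem.extend}(2) now trivializes the induced $\hG$-bundle and extends $f$. An action of $SL_n$ on a trivial $\hG$-bundle over a projective variety is given by a homomorphism $SL_n\to\hG$. So the extension is equivariant. It contracts no $C_a$, and is therefore an embedding.
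\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.divisor}]
We regard $\Fl(n)$ as a subvariety of $\hF$ by Lemma~\ref{lem.equivariant}. For any Hessenberg space $H'\subseteq\hg$, set
\[
K_{H'}(\sigma)=\{y\in\hg:D_\sigma\subseteq\hF(y,H')\}=H^0(D_\sigma,H'_\cP).
\]
Consider the multiplication map $\Omega\otimes H^1(H'_\cP(-\omega_j))\to H^1(H'_\cP)$. It is equivariant, and $SL_n$ acts trivially on both cohomology groups by Lemma~\ref{lem.small}. So the map is zero. The long exact sequence of
\[
0\to H'_\cP(-\omega_j)\xrightarrow{\ \sigma\ }H'_\cP\to H'_\cP|_{D_\sigma}\to0
\]
then shows that $\dim K_{H'}(\sigma)$ does not depend on $\sigma$. Thus these spaces form a vector bundle on $\PP(\Omega)$.

Let $N_\sigma$ be the stabilizer of $D_\sigma$ in $\hG$. Its Lie algebra maps to the vector fields on $D_\sigma$, with kernel $K_{\hb}(\sigma)$. This map is surjective by Lemmas~\ref{lem.small} and~\ref{lem.equivariant}. Hence
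\begin{equation}\label{eq.stab}
\dim N_\sigma=\dim K_{\hb}(\sigma)+\dim SL_n-\dim\,(SL_n\cdot[\sigma]).
\end{equation}

The set of $y$ with $\dim\hF(y,H)\le\dim X$ is open and $\hG$-stable, and it contains $x\in K_H(\sigma_0)$. So it meets $K_H(\sigma)$ for all $[\sigma]$ near $[\sigma_0]$. Every $SL_n$-orbit in $\PP(\Omega)$ has $[\sigma_0]$ in its closure, so the set meets every $K_H(\sigma)$. For $y$ in this set, a translate of $D_\sigma$ contained in $\hF(y,H)$ is an irreducible component, and there are only finitely many of these. Therefore the map
\[
\hG\times_{N_\sigma}K_H(\sigma)\to\hg
\]
has a finite nonempty fiber, and its image has dimension $\dim\hG-\dim N_\sigma+\dim K_H(\sigma)$.

The image is irreducible and $\hG$-stable, and it consists of nilpotent elements because $H\subseteq\hn$. So it has a dense nilpotent orbit, and its dimension is even. Comparing with \eqref{eq.stab}, we see that the dimensions of all $SL_n$-orbits in $\PP(\Omega)$ have the same parity.

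This is false. The orbit of $[\sigma_0]$ has dimension $ij$. Given a basis $\xi_1,\dots,\xi_n$ of $(\C^n)^*$, consider
\[
\sigma_1=\xi_1\wedge\dots\wedge\xi_{j-2}\wedge(\xi_{j-1}\wedge\xi_j+\xi_{j+1}\wedge\xi_{j+2}).
\]
A point in the orbit of $[\sigma_1]$ amounts to nested subspaces of dimensions $j-2$ and $j+2$, together with a nondegenerate element of the second exterior power of their quotient, up to scalar. So this orbit has dimension
\[
(j-2)(i+2)+4(i-2)+5=ij+2n-7.
\]
The two dimensions have opposite parity, and the theorem follows.
\end{proof}

\end{document}
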